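\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Jumping Particles with an Attractive Interaction:\\ the Fluid Limit for All Rates and All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the flocking model of Bal\'azs, R\'acz and T\'oth, particles jump forward at a rate that is a non-increasing function of their position relative to the center of mass. We prove the fluid limit for every such rate function, assuming only a second moment of the jump length and a first moment of the initial profile. If the rate is not constant and the jump length is non-arithmetic, then the limit, seen from the center of mass, holds uniformly in time. In this case the mean field equation has a unique traveling wave, which attracts all solutions and is the limit of the stationary particle systems. We also show that none of these conditions on the rate and the jump length can be dropped.
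\end{abstract}

\section{Introduction}

A fluid limit usually describes a large particle system on a fixed time interval, whereas flocking is a statement about long times. In this paper we connect the two for the model of Bal\'azs, R\'acz and T\'oth \cite{BRT}. There are $n$ particles on the real line. A particle at signed distance $y$ from the center of mass jumps forward at rate $w(y)$, where $w$ is positive and non-increasing, and the jump lengths are independent copies of a positive random variable $Z$. The particles can be thought of as animals in a herd or as competing prices.

The main theorem of \cite{BRT} says that on bounded time intervals the empirical measure converges to the solution of a mean field equation. It assumes that $w$ is bounded and has a bounded derivative, that $\E Z^3<\infty$, and that the initial positions satisfy a polynomial tail bound. The same paper finds the traveling waves when $Z$ is exponential. For other explicit waves see Hongler and Filliger \cite{HF}.

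The closest work to ours, and the strongest we know of, is by Banerjee, Budhiraja and Imon \cite{BBI}. Their fluid limit, again on bounded time intervals, allows unbounded $w$. Their assumptions include that $w$ is Lipschitz on every half-line $[x,\infty)$, that
\begin{equation}\label{eq:BBI}
\E Z^3<\infty,\qquad \sup_{x\ge0}\,w(-x)\,\E\left[(Z-x)^+\vee\left((Z-x)^+\right)^2\right]<\infty,
\end{equation}
and that the rates are uniformly integrable under the initial empirical measures. They construct stationary distributions for the centered system, and show that these converge to the traveling wave when $Z$ is exponential with mean one and $w(x)=e^{-\beta x}$, $0<\beta\le1$. They leave general $w$ and $Z$ as an open problem, and their method bypasses estimates that are uniform in time. A related model with two types of particles is studied by Banerjee and Nguyen \cite{BN}.

More is known when the rate depends on the rank of the particle. Greenberg, Shenker and Stolyar \cite{GSS} and Stolyar \cite{St1,St2} prove attraction to a traveling wave and convergence of stationary distributions for that model. There the mean of the fluid limit moves at a known constant speed and the equation is an $L^1$ contraction. Neither tool is available here.

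We obtain the following.
\begin{itemize}
\item If $\E Z^2<\infty$, then the mean field equation is well posed and the fluid limit holds for \emph{every} positive non-increasing $w$ and every initial profile with a mean. The function $w$ may be discontinuous and may grow arbitrarily fast, and no condition like \eqref{eq:BBI} ties it to $Z$.
\item If moreover $w$ is non-constant and $Z$ is non-arithmetic, then there is exactly one traveling wave up to translation, and all solutions approach its shape and speed.
\item Under the same conditions the centered fluid limit holds uniformly over $t\in[0,\infty)$, and stationary distributions converge to the wave. This solves the problem left open in \cite{BBI}.
\item Without the second moment the first statement is false. For constant $w$ or arithmetic $Z$ the uniformity in time is false.
\end{itemize}

The proofs start from one observation. If the list of jump lengths of each particle is fixed in advance, then a particle advances monotonically as a function of the path of the center of mass. Time shifts of a solution are then strict upper and lower barriers, and this replaces the Gr\"onwall argument of \cite{BRT}. The other main ingredient is a tightness estimate that is uniform in $n$ and $t$.

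Several of our tools are borrowed. Representing a solution by a nonlinear Markov process is classical (Sznitman \cite{Sz}) and is done for this model in \cite{BBI}. Lyapunov functions for the centered system are used in \cite{BBI,St2}, and the scheme that combines tightness, a finite time limit and attraction is that of \cite{St2}. We bound excursions by looking backward in time, as Loynes \cite{Lo} did for queues. The long time limit is identified by the sliding method of Berestycki and Nirenberg \cite{BeN}, applied to entire solutions in the spirit of Berestycki and Hamel \cite{BH}, together with an $\eps$-coupling of renewal processes (see Lindvall \cite{Li}).

Section \ref{sec:model} defines the model, and Section \ref{sec:results} states the results and some open questions. The mean field equation is solved in Section \ref{sec:mf}. Section \ref{sec:fluid} treats the fluid limit and the long time behavior, and Section \ref{sec:sharp} gives the counterexamples.

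\section{The model}\label{sec:model}

Unless stated otherwise, our only assumptions are that
\[
w:\R\to(0,\infty)\text{ is non-increasing},\qquad Z>0,\qquad \E Z=1,\qquad \sigma:=\E Z^2<\infty .
\]
Let $\theta$ be the law of $Z$, and put $a=w(-\infty)\in(0,\infty]$ and $b=w(+\infty)\ge 0$. We write $\av{f,\nu}=\int f\,d\nu$. The space $\cP_1$ of probability measures on $\R$ with a finite first moment carries the $1$-Wasserstein metric
\[
d_1(\nu,\nu')=\inf\left\{\E|X-X'|:\ X\sim\nu,\ X'\sim\nu'\right\}.
\]
The translate of $\nu\in\cP_1$ that has mean zero is denoted by $\bar\nu$, and $\cP_1^0$ is the set of measures with mean zero. Note that $d_1(\bar\nu,\bar\nu')\le 2d_1(\nu,\nu')$.

For $n\ge2$ particles at $x_1(t),\dots,x_n(t)$, set
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\delta_{x_i(t)},\qquad m_n(t)=\av{x,\mu_n(t)},\qquad y_i(t)=x_i(t)-m_n(t).
\]
Thus $\bar\mu_n(t)$ is the empirical measure of the $y_i(t)$. Particle $i$ jumps at rate $w(y_i(t))$ by an independent amount with law $\theta$. Paths are right-continuous, and $\cL$ denotes the generator.

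The process does not explode. Indeed, a jump of particle $i$ by $z$ changes $V=\av{y^2,\bar\mu_n}$ by $(2zy_i+z^2(1-1/n))/n$. Since $(w(y)-w(-\sigma/2))(2y+\sigma)\le0$ and $\bar\mu_n$ has mean zero,
\[
\cL V\le\av{w(y)(2y+\sigma),\bar\mu_n}\le\sigma w(-\sigma/2).
\]
So $V$ exceeds $k$ before time $t$ with probability at most $(V(0)+t\sigma w(-\sigma/2))/k$, and the rates are bounded while $V\le k$. (The explosive example in \cite{BBI} has $\E Z=\infty$.)

A continuous path $\mu(\cdot)$ in $\cP_1$, with mean $m(t)=\av{x,\mu(t)}$, is a \emph{solution of the mean field equation} if for all $t\ge0$ we have $\int_0^t\av{w(x-m(s)),\mu(s)}ds<\infty$ and
\begin{equation}\label{eq:mf}
\av{f,\mu(t)}=\av{f,\mu(0)}+\int_0^t\av{\left(\E f(x+Z)-f(x)\right)w(x-m(s)),\mu(s)}ds
\end{equation}
for all bounded continuous $f$ and for $f(x)=x$. This is the equation of \cite{BRT}. The integrability condition, taken from \cite{BBI}, gives a meaning to its right hand side.

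\section{Results}\label{sec:results}

We begin with the mean field equation.

\begin{theorem}\label{thm:wp}
For every $\nu\in\cP_1$ the mean field equation has exactly one solution on $[0,\infty)$ with $\mu(0)=\nu$.
\end{theorem}

We denote this solution by $\mu^\nu(\cdot)$. A \emph{traveling wave} is a pair $(\rho,c)\in\cP_1^0\times(0,\infty)$ such that $\mu^\rho(t)$ is the translate of $\rho$ by $ct$ for all $t$. Our long time results need one more condition.

\medskip\noindent\textbf{Assumption A.} The function $w$ is not constant, and $Z$ is non-arithmetic: $\p(Z\in d\Z)<1$ for all $d>0$.

\begin{theorem}\label{thm:wave}
Under Assumption A there is exactly one traveling wave $(\rho,c)$. Every solution satisfies
\[
d_1(\bar\mu(t),\rho)\to0\qquad\text{and}\qquad m(t)/t\to c\qquad\text{as }t\to\infty.
\]
The first limit is uniform over initial conditions in any compact subset of $\cP_1$.
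\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Suppose that $d_1(\mu_n(0),\nu)\to0$ in probability for some deterministic $\nu\in\cP_1$. Let $\mu=\mu^\nu$ and let $m$ be its mean.
\begin{enumerate}[(a)]
\item For every $T<\infty$, $\ \sup_{t\le T}d_1(\mu_n(t),\mu(t))\to0$ in probability. In particular $\mu_n(\cdot)\Rightarrow\mu(\cdot)$ in $D([0,\infty),\cP_1)$.
\item Under Assumption A, for every $\eps>0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\ \sup_{t\ge0}\ \p\left(d_1\left(\bar\mu_n(t),\bar\mu(t)\right)+\frac{|m_n(t)-m(t)|}{1+t}>\eps\right)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) already contains the convergence to a deterministic fluid limit proved in \cite{BRT} and in \cite{BBI}. For exchangeable initial positions, part (b) is propagation of chaos for the centered system, uniformly in time. The same proof covers the stationary regime.

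\begin{corollary}\label{cor:stat}
Under Assumption A, start $(y_1,\dots,y_n)$ from any stationary distribution, for each $n$. Then $\bar\mu_n(0)\to\rho$ in probability in $\cP_1$. The speed $c_n=\lim_{t\to\infty}m_n(t)/t$ exists almost surely, and $c_n\to c$ in probability.
\end{corollary}

Finally, the hypotheses on $w$ and $Z$ cannot be removed.

\begin{theorem}\label{thm:sharp}
Let all particles start at $0$, so that $\nu=\delta_0$.
\begin{enumerate}[(a)]
\item For every jump law with $\E Z=1$ and $\E Z^2=\infty$ there is a smooth, positive, non-increasing $w$ for which the mean field equation has no solution on $[0,\infty)$.
\item If $\E Z^2<\infty$ and Assumption A fails, then \eqref{eq:main} fails for some $\eps>0$.
\end{enumerate}
\end{theorem}

\subsection{Open questions}

\begin{itemize}
\item Our long time arguments use compactness and give no rates. How fast is the convergence in Theorems \ref{thm:wave} and \ref{thm:main}(b) when $Z$ and $\nu$ have exponential moments?
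\item We do not address the fluctuations of $m_n(t)$, which are asked about in \cite{BRT}. Is $m_n(nt)$, suitably centered, close to a Brownian motion?
\item For arithmetic $Z$, does $\bar\mu(t)$ always approach a periodic orbit?
\end{itemize}

\section{Mean field}\label{sec:mf}

We first study one particle that follows a prescribed center, and then prove Theorem \ref{thm:wp}.

\subsection{A guided particle}

A \emph{guide} is a non-decreasing function $\ell:[0,\infty)\to\R$. Take independent copies $Z_1,Z_2,\dots$ of $Z$ and independent mean one exponential variables $E_0,E_1,\dots$. The \emph{track} from $x$ consists of the \emph{sites} $\xi_k=x+Z_1+\dots+Z_k$, $k\ge0$. Define $T_0=0$,
\[
\int_{T_k}^{T_{k+1}}w(\xi_k-\ell(s))\,ds=E_k,\qquad X^\ell(t)=\xi_k\quad\text{for }T_k\le t<T_{k+1}.
\]
Then $X^\ell$ is the Markov process that jumps at rate $w(X^\ell(t)-\ell(t))$ with jump law $\theta$. We use the same $x$, $Z_k$ and $E_k$ for all guides.

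Let $U<\infty$ be the expected number of sites in $[0,1]$ of the track from $0$. It bounds the expected number of sites of any track in any unit interval. Let $O$ be the distance from $\max(x,u)$ to the first site above a level $u$, so that $O=0$ if $x>u$. Decomposing according to the last site not above $u$ gives
\begin{equation}\label{eq:over}
\p(O>z)\le q(z):=U\sum_{j\ge0}\p(Z>z+j),\qquad C_0:=\int_0^\infty q(z)\,dz=U\sum_{j\ge0}\E(Z-j)^+<\infty .
\end{equation}

\begin{lemma}\label{lem:guide}
Let $\ell$ and $\ell'$ be guides and let $t\ge0$.
\begin{enumerate}[(i)]
\item For each $K\ge0$ we have $x\le X^\ell(t)\le\max(x,\ell(t)-K)+O+\Pi$, where $O$ satisfies \eqref{eq:over} and $\Pi$ is compound Poisson with jump law $\theta$ and mean $tw(-K)$. In particular $T_k\to\infty$.
\item If $\ell\le\ell'$ on $[0,t)$, then $X^\ell\le X^{\ell'}$ on $[0,t]$.
\item For $\eps>0$ we have $X^{\ell(\cdot+\eps)}(t)\le X^\ell(t+\eps)$, and the inequality is strict with positive probability.
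\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi_k$ be the first site above $\ell(t)-K$. Up to time $t$ the rate at this and all later sites is at most $w(-K)$. So the number of jumps made from these sites is at most $\max\{j:E_k+\dots+E_{k+j-1}\le tw(-K)\}$, a Poisson variable independent of the track.

(ii) Let $T_k'$ be the jump times for $\ell'$. If $T_k'\le T_k$ and $T_{k+1}\le t$, then $\int_{T_k'}^{T_{k+1}}w(\xi_k-\ell'(s))ds\ge E_k$, so $T_{k+1}'\le T_{k+1}$. The claim follows by induction.

(iii) The left hand side is the position at time $t+\eps$ of the particle guided by $\ell$, but with $T_0=\eps$ in place of $T_0=0$. The same induction gives the inequality. It is strict when
\[
\int_\eps^{t+\eps}w(x-\ell(s))\,ds<E_0<\int_0^{t+\eps}w(x-\ell(s))\,ds.\qedhere
\]
\end{proof}

Now let the starting point be independent of everything else, with law $\nu\in\cP_1$. By Lemma \ref{lem:guide}(i) the mean position is finite, and compensating the jumps gives
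\begin{equation}\label{eq:Phi}
\Phi(\ell)(t):=\E X^\ell(t)=\av{x,\nu}+\int_0^t\E\, w\left(X^\ell(s)-\ell(s)\right)ds .
\end{equation}
Hence $\Phi(\ell)$ is continuous and strictly increasing. By Lemma \ref{lem:guide}(ii) the map $\Phi$ preserves order.

\begin{lemma}\label{lem:rep}
A path $\mu(\cdot)$ with $\mu(0)=\nu$ is a solution if and only if there is a guide $m$ with $\Phi(m)=m$ such that $\mu(t)$ is the law of $X^m(t)$ for all $t$.
\end{lemma}

\begin{proof}
If $\Phi(m)=m$, then \eqref{eq:Phi} gives continuity in $\cP_1$ and the integrability condition, and Dynkin's formula gives \eqref{eq:mf}.

Conversely, let $\mu$ be a solution. Taking $f(x)=x$ shows that its mean $m$ is a guide. With $w_s(x)=w(x-m(s))$, equation \eqref{eq:mf} is the following identity of finite signed measures:
\[
\mu(t)=\nu+\int_0^t\left(\theta*(w_s\mu(s))-w_s\mu(s)\right)ds.
\]
Put $p_{s,t}(x)=\exp(-\int_s^tw_u(x)\,du)$. On a bounded set of $x$ the rates are bounded, so we may integrate by parts in time and obtain
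\[
\mu(t)=p_{0,t}\,\nu+\int_0^tp_{s,t}\cdot\left(\theta*(w_s\mu(s))\right)ds .
\]
By induction on $k$, $\mu(t)$ dominates the law of $X^m(t)$ restricted to the event of at most $k$ jumps by time $t$. So it dominates the law of $X^m(t)$. Both are probability measures, hence they are equal, and $\Phi(m)=m$.
\end{proof}

\subsection{Existence and uniqueness}

Let $m$ be the mean of a solution. Extend it by $m(t)=m(0)+t$ for $t<0$, and put $m^{\pm\eps}(t)=m(t\pm\eps)$. These guides are continuous and strictly increasing.

\begin{lemma}\label{lem:barrier}
For all $\eps>0$ and $t\ge0$ we have $\Phi(m^{+\eps})(t)<m^{+\eps}(t)$ and $\Phi(m^{-\eps})(t)>m^{-\eps}(t)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:guide}(iii) gives $\Phi(\ell(\cdot+\eps))(t)<\Phi(\ell)(t+\eps)$. For $\ell=m$ this is the first claim, and for $\ell=m^{-\eps}$ it is the second claim at times at least $\eps$. For $t<\eps$ we have $m^{-\eps}(t)<m(0)\le\Phi(m^{-\eps})(t)$.
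\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $K=C_0+2$ and $t_*=1/w(-K)$. Choose $A\ge\av{x,\nu}$ with $\av{(x-A+K)^+,\nu}\le1$. If $\ell\le A$, then comparison with the constant guide $A$ and Lemma \ref{lem:guide}(i) give
\[
\Phi(\ell)(t)\le(A-K)+1+C_0+1=A\qquad\text{for }t\le t_* .
\]
So $\Phi$ is an order preserving map of the complete lattice of non-decreasing functions $[0,t_*]\to[\av{x,\nu},A]$ into itself. Every such map has a fixed point (Tarski \cite{Ta}), and Lemma \ref{lem:rep} yields a solution on $[0,t_*]$. Since $t_*$ does not depend on $\nu$, repeating the construction gives a solution on $[0,\infty)$.

Let $m$ and $\tilde m$ be the means of two solutions from $\nu$, and let $\eps>0$. Then $\tilde m(0)<m^{+\eps}(0)$. If $t$ were the first time at which $\tilde m(t)=m^{+\eps}(t)$, then Lemmas \ref{lem:guide}(ii) and \ref{lem:barrier} would give
\[
\tilde m(t)=\Phi(\tilde m)(t)\le\Phi(m^{+\eps})(t)<m^{+\eps}(t).
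\]
So there is no such time, and letting $\eps\to0$ gives $\tilde m\le m$. By symmetry $\tilde m=m$, and the solutions agree by Lemma \ref{lem:rep}.
\end{proof}

\section{Fluid limit}\label{sec:fluid}

This section proves Theorems \ref{thm:wave} and \ref{thm:main} and Corollary \ref{cor:stat}. Section \ref{sec:prelim} lists the known results we use. Section \ref{sec:steps} states three intermediate theorems and derives our results from them. The remaining subsections prove these theorems.

\subsection{Preliminaries}\label{sec:prelim}

\begin{enumerate}[(F1)]
\item The space $(\cP_1,d_1)$ is complete and separable. Convergence in it is weak convergence together with uniform integrability. A set $\cK$ is relatively compact if and only if $\sup_{\nu\in\cK}\av{(|x|-R)^+,\nu}\to0$ as $R\to\infty$. Every $\nu$ is a limit of empirical measures of $n$ points as $n\to\infty$. See Villani \cite[Chapter 6]{Vi}.
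\item If $Z$ is non-arithmetic, then as $u-x\to\infty$ the overshoot over $u$ of the track from $x$ converges in law to the distribution with density $\p(Z>z)$, $z>0$. See Feller \cite[Chapter XI]{Fe}.
\item A random walk whose steps have negative mean and finite variance has an integrable maximum (Kiefer and Wolfowitz \cite{KW}). Hence, if $\Pi$ is a compound Poisson process with rate $\lambda$ and jump law $\theta$, then $\sup_{r\ge0}(|\Pi(r)-\lambda r|-\eps r)$ is integrable for each $\eps>0$. (Monotonicity of $\Pi$ reduces this to integer $r$.)
\end{enumerate}

For $\nu\in\cP_1^0$, let $S_t\nu$ be the centered version of $\mu^\nu(t)$, and let $\Delta_t(\nu)$ be the mean of $\mu^\nu(t)$. By uniqueness and translation invariance, $S_{t+s}=S_tS_s$ and $\Delta_{t+s}(\nu)=\Delta_s(\nu)+\Delta_t(S_s\nu)$. Also $\Delta_t>0$ for $t>0$. Finally, let
\[
\Theta_L(\nu)=\av{\min(y^2/L,|y|),\nu}.
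\]
By (F1) this decreases to zero as $L\to\infty$, uniformly on compact sets.

\subsection{Main steps of the proof}\label{sec:steps}

The first step concerns bounded time intervals.

\begin{theorem}\label{thm:finite}
Let $T<\infty$. The map $\nu\mapsto\mu^\nu(\cdot)$ is continuous from $\cP_1$ to $C([0,T],\cP_1)$. For every compact $\cK\subset\cP_1$ and $\eps>0$,
\[
\p\Big(\sup_{t\le T}d_1\big(\mu_n(t),\mu^{\mu_n(0)}(t)\big)>\eps\Big)\to0\qquad\text{as }n\to\infty,
\]
uniformly over deterministic initial configurations with $\mu_n(0)\in\cK$.
\end{theorem}

The second step says that the flock stays together.

\begin{theorem}\label{thm:tight}
Suppose $w$ is not constant. There are $\kappa\in(0,1]$, $C<\infty$ and, for each $\eps\in(0,1)$, a number $R_0(\eps)$ with the following property. Let $n\ge2$, $t\ge0$, $R\ge R_0(\eps)$, and take a deterministic initial configuration with
\begin{equation}\label{eq:init}
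\Theta_{R+\kappa t}(\bar\mu_n(0))\le\eps/2 .
\end{equation}
Then there is an event $G$ with $\p(G)\ge1-\eps$ on which $\av{(|y|-R)^+,\bar\mu_n(t)}\le\eps$. If $t\ge R$ is an integer, then also
\begin{equation}\label{eq:UI}
\E\Big[\mathbf 1_G\,\frac1t\sum_{k=0}^{t-1}\big(m_n(k+1)-m_n(k)-w(-R)\big)^+\Big]\le C\left(R^{-1}+n^{-1/2}\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:tight}
Suppose $w$ is not constant.
\begin{enumerate}[(i)]
\item If $\{\bar\mu_n(0)\}_{n\ge2}$ is tight in $\cP_1$, then so is $\{\bar\mu_n(t)\}_{n\ge2,\,t\ge0}$.
\item If each centered system is stationary, then $\{\bar\mu_n(0)\}_{n\ge2}$ is tight in $\cP_1$.
\item If $\cK\subset\cP_1^0$ is compact, then $\bigcup_{t\ge0}S_t\cK$ is relatively compact.
\end{enumerate}
\end{corollary}

The third step identifies the long time limit.

\begin{theorem}\label{thm:liouville}
Under Assumption A, a non-empty compact set $\cA\subset\cP_1^0$ with $S_t\cA=\cA$ for all $t\ge0$ consists of one point.
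\end{theorem}

We now deduce the results of Section \ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $\cK\subset\cP_1^0$ be compact and non-empty. Let $\cA$ be the set of limits of sequences $S_{t_k}\nu_k$ with $\nu_k\in\cK$ and $t_k\to\infty$. It is non-empty and compact by Corollary \ref{cor:tight}(iii). Continuity of $S_t$ gives $S_t\cA\subset\cA$, and passing to a convergent subsequence of $S_{t_k-t}\nu_k$ gives the reverse inclusion. So $\cA=\{\rho\}$ by Theorem \ref{thm:liouville}, and therefore $S_t\nu\to\rho$ uniformly in $\nu\in\cK$.

Since $S_t\rho=\rho$, the increasing function $t\mapsto\Delta_t(\rho)$ is additive, and so equals $ct$ for some $c>0$. Thus $(\rho,c)$ is a traveling wave. If $(\rho',c')$ is another, then Theorem \ref{thm:liouville} applied to $\{\rho,\rho'\}$ shows that the two coincide. In particular $\rho$ does not depend on $\cK$. Lastly, $m(k+1)-m(k)=\Delta_1(\bar\mu(k))\to c$, whence $m(t)/t\to c$.
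\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:stat}]
A sequence that converges in probability in $\cP_1$ is tight. So part (a) follows from Theorem \ref{thm:finite} by conditioning on the initial configuration.

Now let Assumption A hold. We claim that whenever $\{\bar\mu_n(0)\}$ is tight,
\begin{equation}\label{eq:joint}
\bar\mu_n(t)\to\rho\quad\text{and}\quad\frac{m_n(t)-m_n(0)}{t}\to c\qquad\text{in probability as }\min(n,t)\to\infty .
\end{equation}
Fix $\eps\in(0,1)$. Corollary \ref{cor:tight}(i) gives a compact $\cK\subset\cP_1^0$ with $\p(\bar\mu_n(t)\notin\cK)\le\eps$ for all $n$ and $t$. Choose $T$ such that $d_1(S_T\nu',\rho)\le\eps$ for all $\nu'\in\cK$. By the Markov property at time $t-T$ and Theorem \ref{thm:finite},
\[
\limsup_{n\to\infty}\ \sup_{t\ge T}\ \p\left(d_1(\bar\mu_n(t),\rho)>2\eps\right)\le\eps .
\]
This proves the first half of \eqref{eq:joint}.

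Another application of Theorem \ref{thm:finite} now shows that $I_k:=m_n(k+1)-m_n(k)\to c$ in probability as $\min(n,k)\to\infty$. Choose $R\ge\max(R_0(\eps),\eps^{-2})$ such that $\p(\Theta_R(\bar\mu_n(0))>\eps/2)\le\eps$ for all $n$, and put $B=\max(c,w(-R))$. For integer $t$, the average $t^{-1}\sum_{k<t}\min(I_k,B)$ tends to $c$ in $L^1$ as $\min(n,t)\to\infty$. By \eqref{eq:UI}, for $t\ge R$ the remainder $t^{-1}\sum_{k<t}(I_k-B)^+$ exceeds $\eps$ with probability at most $2\eps+C(\eps+\eps^{-1}n^{-1/2})$. This proves the second half of \eqref{eq:joint} for integer $t$, and monotonicity of $m_n$ extends it to all $t$.

Part (b) follows from \eqref{eq:joint} and Theorem \ref{thm:wave} for large $t$, and from part (a) on the remaining bounded interval.

In the stationary case \eqref{eq:joint} applies by Corollary \ref{cor:tight}(ii). The law of $\bar\mu_n(t)$ does not depend on $t$, so $\bar\mu_n(0)\to\rho$. The sequence $(I_k)$ is stationary and non-negative, so $c_n\in[0,\infty]$ exists by the ergodic theorem. Letting first $t\to\infty$ and then $n\to\infty$ in \eqref{eq:joint} gives $c_n\to c$.
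\end{proof}

\subsection{Bounded time intervals}

Give the $n$ particles independent jump lengths and exponential variables, and let $X_i^\ell$ be the corresponding guided particles, started at $x_i(0)$. The interacting system can be built jump by jump from the same variables: particle $i$ leaves a site when the integral of its rate since arrival reaches the exponential variable of that site. By lack of memory this process has the right law, and pathwise
\begin{equation}\label{eq:self}
x_i=X_i^{m_n}.
\end{equation}
Lemma \ref{lem:guide}(ii) is a pathwise statement, so it applies to the random guide $m_n$.

\begin{lemma}\label{lem:lln}
Let $\ell$ be a deterministic, continuous, strictly increasing guide. Suppose the initial configurations are deterministic and $\mu_n(0)\to\nu$ in $\cP_1$. Let $P_n(t)$ be the empirical measure of the $X_i^\ell(t)$, and let $P(t)$ be the law of $X^\ell(t)$ started from $\nu$. Then $\sup_{t\le T}d_1(P_n(t),P(t))\to0$ in probability.
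\end{lemma}

\begin{proof}
The function $w$ has countably many discontinuities and $\ell$ is injective. So for each $\xi$, $w$ is continuous at $\xi-\ell(s)$ for almost every $s$. By dominated convergence and induction, each $T_k$ is a continuous function of the starting point $x$. A fixed $t$ is almost surely not a jump time. Hence $x\mapsto\E_xf(X^\ell(t))$ is continuous for bounded continuous $f$. It follows that $\E\av{f,P_n(t)}\to\av{f,P(t)}$, and by independence the variance is $O(1/n)$.

By Lemma \ref{lem:guide}(i), \eqref{eq:over} and (F1), $\sup_n\E\av{(|x|-R)^+,P_n(t)}\to0$ as $R\to\infty$. So $d_1(P_n(t),P(t))\to0$ in probability for each $t$.

Both paths are stochastically increasing in $t$, so along each of them the distance between two times is the increment of the mean. The mean of $P(t)$ is continuous. Convergence on a fine finite grid therefore gives uniform convergence on $[0,T]$.
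\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
First take deterministic configurations with $\mu_n(0)\to\nu$, possibly along a subsequence. Let $m$ be the mean of $\mu^\nu$ and fix $\eps>0$. The strict inequalities of Lemma \ref{lem:barrier} are between continuous functions. So by Lemma \ref{lem:lln}, with probability tending to one,
\begin{equation}\label{eq:trap}
m^{-\eps}(t)<\frac1n\sum_iX_i^{m^{-\eps}}(t)\quad\text{and}\quad\frac1n\sum_iX_i^{m^{+\eps}}(t)<m^{+\eps}(t)\qquad\text{for all }t\le T .
\end{equation}
On this event let $\tau$ be the first time at which $m_n\notin(m^{-\eps},m^{+\eps})$. By \eqref{eq:self} and Lemma \ref{lem:guide}(ii),
\[
X_i^{m^{-\eps}}(t)\le x_i(t)\le X_i^{m^{+\eps}}(t)\qquad\text{for }t\le\tau .
\]
If $\tau\le T$, then averaging over $i$ at time $\tau$ contradicts \eqref{eq:trap}. So $\tau>T$. The particle $X_i^m$ lies between the same two bounds, and therefore
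\[
\frac1n\sum_i|x_i(t)-X_i^m(t)|\le m(t+\eps)-m(t-\eps)\qquad\text{for }t\le T .
\]
Apply Lemma \ref{lem:lln} with $\ell=m$ and let $\eps\to0$. We obtain
\begin{equation}\label{eq:seq}
\sup_{t\le T}d_1(\mu_n(t),\mu^\nu(t))\to0\quad\text{in probability.}
\end{equation}

Next let $\nu_k\to\nu$. By \eqref{eq:seq} there are $n_k\uparrow\infty$ and configurations with $d_1(\mu_{n_k}(0),\nu_k)\le1/k$ such that $\mu_{n_k}(\cdot)$ is within $1/k$ of $\mu^{\nu_k}(\cdot)$ on $[0,T]$ with probability at least $1/2$. By \eqref{eq:seq} again, $\mu_{n_k}(\cdot)\to\mu^\nu(\cdot)$. Hence $\mu^{\nu_k}\to\mu^\nu$ uniformly on $[0,T]$.

Finally, if the convergence were not uniform over $\cK$, it would fail along a sequence of configurations whose empirical measures converge. This contradicts \eqref{eq:seq} and the continuity just proved.
\end{proof}

\subsection{Tightness}

A particle far ahead returns only if the center of mass moves faster than $b$, and a particle far behind returns only if it moves slower than $a$. We show that small tails imply these bounds on the speed, and that the bounds in turn imply smaller tails. The tails are measured beyond a distance $L$ that shrinks as the final time approaches.

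Let $\psi_L(y)=\max(-L,\min(y,L))$ and $\phi_L(y)=\int_0^y\psi_L$. The function $\phi_L$ is non-decreasing in $L$, and
\begin{equation}\label{eq:phi}
\max\left(\tfrac12\psi_L(y)^2,\ L(|y|-L/2)^+\right)\le\phi_L(y)\le\min(y^2,L|y|).
\end{equation}

\begin{lemma}\label{lem:drift}
Suppose $w$ is not constant. There are $C_1,L_0\ge1$ and $\delta\in(0,1]$ with the following property. Let $L\ge L_0$, and let $\av{\cdot}$ denote integration against a finitely supported measure in $\cP_1^0$ with $\av{(|y|-L)^+}\le1$. Then $\alpha:=\av{\psi_L}$ lies in $[-1,1]$, and
\[
\av{w\cdot(\psi_L-\alpha+\sigma/2)}\le C_1-\delta\av{(1+w)(1+|\psi_L|)}.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_L$. We have $|\alpha|=|\av{\psi-y}|\le1$, so $\psi(\alpha)=\alpha$. As $w$ is non-increasing and $\psi$ is non-decreasing,
\[
\Gamma:=-\av{w\cdot(\psi-\alpha)}=\av{|w-w(\alpha)|\,|\psi-\alpha|}.
\]
Choose $K\ge1$ with $\delta_0:=(w(-K)-w(K))/2>0$. If $w(-K)-w(\alpha)\ge\delta_0$, then the region $y\le-K$ gives $\Gamma\ge\delta_0(\av{(\psi-\alpha)^-}-K-1)$. Otherwise $w(\alpha)-w(K)\ge\delta_0$, and the region $y\ge K$ gives the same bound with $(\psi-\alpha)^+$. Both $(\psi-\alpha)^-$ and $(\psi-\alpha)^+$ have integral $\av{|\psi-\alpha|}/2$. Moreover $\av{w|\psi-\alpha|}\le\Gamma+w(-1)\av{|\psi-\alpha|}$. Hence
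\[
\av{(1+w)|\psi-\alpha|}\le C'(1+\Gamma)
\]
for some $C'\ge1$ that depends only on $w$. Put $L_0=1+\sigma C'$. For $y<-L_0$ we have $|\psi-\alpha|\ge\sigma C'$, so
\[
\av{w}\le w(-L_0)+(1+\Gamma)/\sigma .
\]
The left hand side in the lemma is $-\Gamma+\sigma\av{w}/2$, which is at most a constant minus $\Gamma/2$. The last two displays also bound $\av{(1+w)(1+|\psi|)}$ by a constant times $1+\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Here we build the system from $n$ independent Poisson point processes on $(0,\infty)^3$ with intensity $ds\,dp\,\theta(dz)$. At a point $(s,p,z)$ of the $i$th process, particle $i$ jumps by $z$ if $p\le w(y_i(s-))$.

The constant $\kappa\in(0,\delta/2]$ is chosen in Step 3. The constants of Steps 1 and 2 do not depend on it, and no constant depends on $n$, $t$, $R$ or the initial configuration. We take $R\ge L_0$ large. For $s\in[0,t]$ let
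\[
L(s)=R+\kappa(t-s).
\]
Write $\av{\cdot}$ for integration against $\bar\mu_n(s)$, and let $\psi=\psi_{L(s)}$, $\alpha=\av{\psi}$ and $f(y)=\frac12\sqrt{1+y^2}$. We follow the processes
\[
D=\av{(|y|-L)^+},\quad Q=\av{\phi_L},\quad F=\av{f},\quad v=\av{w},\quad h=\av{(1+w)(1+|\psi|)}.
\]
By \eqref{eq:init} and \eqref{eq:phi},
\begin{equation}\label{eq:init2}
Q(0)\le L(0),\qquad \av{(|y|-L(0)/2)^+,\bar\mu_n(0)}\le\eps/2 .
\end{equation}

Call a jump of size $z$ at time $s$ \emph{long} if $z^2>nL(s)$. Since $\psi$ is $1$-Lipschitz, Taylor's formula shows that a jump of particle $i$ that is not long increases $Q$ by at most
\begin{equation}\label{eq:jumpQ}
\frac1n\Big(z\,(\psi(y_i)-\alpha)+\frac12\min(z^2,nL)\Big),
\end{equation}
evaluated just before the jump. Between jumps $Q$ does not increase. Let $M_1$ be the compensated sum of \eqref{eq:jumpQ} over all jumps. Let $M_2$ and $M_3$ be the compensated sums of the jumps of $m_n$ and of $F$; the compensators are $\int v\,ds$ and $\int\cL F\,ds$. Put $N_j(u)=\int_0^u dM_j/L$ and $\eta=1/40$.

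Let $\zeta$ be the first time at which $D\ge1$, or some $|N_j|\ge\eta$, or a long jump occurs; set $\zeta=t$ if there is no such time in $[0,t]$. Let $G_0$ be the event that neither of the last two things happens in $[0,\zeta]$. Call $u$ \emph{admissible} if $u<\zeta$, or if $u=\zeta$ and $G_0$ occurs. In Steps 1--3, $u$ is admissible and $s\le u$. Integration by parts gives
\begin{equation}\label{eq:mart}
|M_j(u)-M_j(s)|=\Big|L(u)N_j(u)-L(s)N_j(s)+\kappa\int_s^uN_j\Big|\le2\eta L(s).
\end{equation}

\medskip\noindent\emph{Step 1: time averages.} We show that for a constant $C_2\ge1$,
\begin{equation}\label{eq:step1}
Q(u)\le C_2L(u),\qquad\int_s^uh\le C_2\left(u-s+L(s)\right).
\end{equation}
Before $\zeta$ we have $D<1$. So Lemma \ref{lem:drift} and \eqref{eq:mart} give
\begin{equation}\label{eq:Q}
Q(u)-Q(s)\le\int_s^u(C_1-\delta h)+L(s).
\end{equation}
Also $Q\le L\av{|y|}=L(\av{|\psi|}+D)\le Lh$ before $\zeta$.

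Let $B=1+2C_1/\delta$, and let $s_0$ be the supremum of the times $s\le u$ with $Q(s)\le BL(s)$. By \eqref{eq:init2}, $s=0$ is such a time. On $(s_0,u)$ we have $h\ge B$. Applying \eqref{eq:Q} at such times $s$ tending to $s_0$, we get
\[
Q(u)\le(B+1)L(s_0)-(\delta B-C_1)(u-s_0)\le(B+1)L(u),
\]
because $\delta B-C_1=(B+1)\delta/2\ge(B+1)\kappa$. Using this bound for $Q(s)$ in \eqref{eq:Q}, together with $Q(u)\ge0$, proves \eqref{eq:step1} with $C_2=(B+2)/\delta$.

\medskip\noindent\emph{Step 2: the speed.} We show that there are finite constants $c_->b$ and $c_+<a$ such that
\begin{equation}\label{eq:speed}
c_-(u-s)-\tfrac14L(s)\le m_n(u)-m_n(s)\le c_+(u-s)+\tfrac14L(s).
\end{equation}
The function $r(y,z)=f(y+z)-f(y)-zf'(y)$ is continuous, and for $z>0$ it is positive and increasing in $z$. A jump of particle $i$ by $z$ raises $y_i$ by $z-z/n\ge z/2$ and lowers the other $y_j$ by $z/n$. By convexity it changes $nF$ by at least $z(f'(y_i)-\av{f'})+r(y_i,z/2)$.

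Choose $\gamma\in(0,1/8]$ such that $w(y)\,\E r(y,Z/2)\ge2\gamma$ for $|y|\le2C_2$. Before $\zeta$ we have $\av{|y|}\le h$, so this interval has mass at least $1-h/(2C_2)$. Thus
\[
\cL F\ge\av{w\cdot(f'-\av{f'})}+2\gamma-\gamma h/C_2 .
\]
In the first term we may replace $w$ by $w-b$, or by $w-a$ if $a<\infty$. Since $|f'-\av{f'}|\le1$, we obtain
\begin{equation}\label{eq:disp}
\min(v-b,\ a-v)\ge2\gamma-\gamma h/C_2-\cL F .
\end{equation}
By \eqref{eq:phi}, $\av{|y|}\le\sqrt{2Q}+Q/L$. So \eqref{eq:step1} gives $F(u)\le\eta L(u)$ when $R$ is large, and then $\int_s^u\cL F\le3\eta L(s)$ by \eqref{eq:mart}. Integrating \eqref{eq:disp} and using \eqref{eq:step1},
\[
\int_s^u\min(v-b,\ a-v)\ge\gamma(u-s)-(\gamma+3\eta)L(s).
\]
The increment $m_n(u)-m_n(s)$ differs from $\int_s^uv$ by at most $2\eta L(s)$, and $\gamma+5\eta\le1/4$. This proves \eqref{eq:speed} with $c_-=b+\gamma$ and, if $a<\infty$, with $c_+=a-\gamma$. If $a=\infty$, take $R\ge8C_2$. Then $v\le w(-8C_2)+h/(8C_2)$, and \eqref{eq:step1} gives the upper bound with $c_+=w(-8C_2)+1/8$.

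\medskip\noindent\emph{Step 3: the tails.} Choose $K>0$ such that $\lambda_-:=w(K)<c_-$ and $\lambda_+:=w(-K)>c_+$. Fix
\[
\kappa=\min\left(\delta/2,\ c_--\lambda_-,\ \lambda_+-c_+\right)
\]
and take $R\ge4K$. Let $\Pi_i^\pm(s)$ be the sum of $z$ over the points of the $i$th Poisson process up to time $s$ that have $p\le\lambda_\pm$. Put
\[
W_i=\max_\pm\ \sup_{s\le t}\left(\left|\Pi_i^\pm(t)-\Pi_i^\pm(s)-\lambda_\pm(t-s)\right|-\tfrac18L(s)\right)^+ .
\]
Then
\begin{equation}\label{eq:W}
\left|\Pi_i^\pm(u)-\Pi_i^\pm(s)-\lambda_\pm(u-s)\right|\le2W_i+\tfrac14L(s).
\end{equation}

Suppose $y_i(u)>K$, and let $s$ be the smallest time such that $y_i>K$ on $[s,u]$. Every jump of particle $i$ in $(s,u]$ is a jump of $\Pi_i^-$. By \eqref{eq:speed} and \eqref{eq:W},
\[
y_i(u)\le y_i(s)+2W_i+\tfrac12L(s)-\kappa(u-s)=L(u)+2W_i+y_i(s)-\tfrac12L(s).
\]
Either $s=0$, or particle $i$ made a jump of some size $z$ at time $s$. In the second case $y_i(s)\le K+z$, so $y_i(s)-L(s)/2\le z-L(s)/4$.

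Suppose instead that $y_i(u)<-K$, and let $s$ be the smallest time such that $y_i<-K$ on $[s,u]$. Every jump of $\Pi_i^+$ in $(s,u]$ is a jump of particle $i$. By taking limits, \eqref{eq:speed} also holds with $m_n(s-)$ in place of $m_n(s)$, where $0-$ means $0$. Hence
\[
-y_i(u)\le L(u)+2W_i-y_i(s-)-\tfrac12L(s).
\]
If $s>0$, then $-y_i(s-)\le K\le L(s)/2$.

Averaging these bounds over $i$ and using \eqref{eq:init2}, we find
\begin{equation}\label{eq:D}
D(u)\le\frac\eps2+\Xi,\qquad\Xi:=\frac2n\sum_{i=1}^nW_i+\frac1n\sum_{(s,z)}\left(z-\tfrac14L(s)\right)^+ ,
\end{equation}
where the last sum is over the times and sizes of all jumps in $[0,\zeta]$.

\medskip\noindent\emph{Step 4: the errors.} We show that $\p(G_0^c)$ and $\E\Xi$ tend to zero as $R\to\infty$, uniformly in $n$, $t$ and the initial configuration. By \eqref{eq:step1}, the integral of $h$ over $\{s<\zeta:L(s)\le x\}$ is at most $C_3x$, where $C_3=C_2(1+1/\kappa)$. So for a non-increasing $g\ge0$ on $(0,\infty)$, integrating over the level sets of $g$ gives the pathwise bound
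\begin{equation}\label{eq:g}
\int_0^\zeta h(s)\,g(L(s))\,ds\le C_3\Big(Rg(R)+\int_R^\infty g\Big)\le2C_3\int_{R/2}^\infty g .
\end{equation}
We use it with
\[
g(x)=x^{-3/2}+n\,\E\left[\min\left(Z^2/(nx),1\right)^2\right]+\E(Z-x/4)^+ .
\]
The integral of the middle term over $(R/2,\infty)$ equals $\int_{nR/2}^\infty\E[\min(Z^2/x,1)^2]\,dx$. Since $\int_0^\infty\min(Z^2/x,1)^2dx=2Z^2$ and $\E Z^2<\infty$, we have $\int_{R/2}^\infty g\to0$ uniformly in $n$.

Before $\zeta$, each of the following rates is at most a constant times $h\,g(L)$.
\begin{itemize}
\item Long jumps occur at rate $nv\,\p(Z^2>nL)$.
\item The compensator of the second term of $\Xi$ grows at rate $v\,\E(Z-L/4)^+$.
\item A jump of size $z$ changes $m_n$ and $F$ by at most $z/n$ in absolute value. So the predictable quadratic variations of $N_2$ and $N_3$ grow at rate at most $\sigma v/(nL^2)$.
\item The predictable quadratic variation of $N_1$ grows at rate at most
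\[
\frac{2\sigma}{nL^2}\av{w\cdot(\psi-\alpha)^2}+nv\,\E\left[\min\left(Z^2/(nL),1\right)^2\right].
\]
By \eqref{eq:phi} and \eqref{eq:step1}, every particle satisfies $\psi(y_i)^2\le2nQ\le2C_2nL$. Hence $\av{w\cdot(\psi-\alpha)^2}\le(1+\sqrt{2C_2nL})\,h$, and the first term is at most a constant times $hL^{-3/2}$.
\end{itemize}
Thus \eqref{eq:g} and Doob's inequality control $\p(G_0^c)$ and the expectation of the second term of $\Xi$. By time reversal,
\[
\E W_i\le\sum_\pm\E\Big(\sup_{x\ge0}\big(|\Pi_1^\pm(x)-\lambda_\pm x|-\kappa x/8\big)-R/8\Big)^+ ,
\]
which tends to zero by (F3).

\medskip\noindent\emph{Step 5: conclusion.} For $R\ge R_0(\eps)$, the event $G=G_0\cap\{\Xi\le\eps/2\}$ has probability at least $1-\eps$. On $G$ the time $\zeta$ is admissible, so $D(\zeta)\le\eps<1$ by \eqref{eq:D}. None of the stopping conditions then holds at $\zeta$, and right-continuity forces $\zeta=t$. As $L(t)=R$, this is the first assertion.

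For the second, note that $v\le w(-R)+h/R$. So on $G$ the sum in \eqref{eq:UI} is at most
\[
\frac1R\int_0^\zeta h+\sum_{k<t}\left|M_2((k+1)\wedge\zeta)-M_2(k\wedge\zeta)\right|.
\]
For $t\ge R$, \eqref{eq:step1} gives $\int_0^\zeta h\le3C_2t$. By the Cauchy--Schwarz inequality and orthogonality of martingale increments, the last sum has expectation at most $(t\cdot3C_2t\sigma/n)^{1/2}$. This proves \eqref{eq:UI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
Conditioning on the initial configuration gives, for $R\ge R_0(\eps)$,
\begin{equation}\label{eq:cond}
\p\left(\av{(|y|-R)^+,\bar\mu_n(t)}>\eps\right)\le\eps+\p\left(\Theta_{R+\kappa t}(\bar\mu_n(0))>\eps/2\right).
\end{equation}
In case (i) the last term is at most $\eps$ for all $n$ and $t$ once $R$ is large. In case (ii) the left hand side does not depend on $t$, and the last term vanishes as $t\to\infty$ with $n$ fixed. In both cases apply this with $\eps_k=2^{-k}\eps$, $k\ge1$, and corresponding radii $R_k$. The set $\{\nu:\av{(|y|-R_k)^+,\nu}\le\eps_k\text{ for all }k\}$ is compact by (F1), and it contains $\bar\mu_n(t)$ with probability at least $1-2\eps$.

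For (iii), take $R\ge R_0(\eps)$ with $\sup_{\cK}\Theta_R<\eps/2$. Approximate $\nu\in\cK$ by deterministic configurations. The last term in \eqref{eq:cond} is zero for large $n$, and $\bar\mu_n(t)\to S_t\nu$ in probability by Theorem \ref{thm:finite}. Since $\eps<1$, we get $\av{(|y|-R)^+,S_t\nu}\le\eps$ for all $t\ge0$ and $\nu\in\cK$. Now apply (F1).
\end{proof}

\subsection{Identifying the long time limit}

Assumption A is in force in this subsection. Call $(\mu(s))_{s\le0}$ an \emph{ancient solution} if it solves the mean field equation from every starting time and $\{\bar\mu(s):s\le0\}$ is relatively compact. The function $\Delta_1$ is continuous and positive. So the increments $m(s)-m(s-1)$ of an ancient solution are bounded and bounded away from zero, and $m(s)\to-\infty$ as $s\to-\infty$.

The key is a strong comparison principle for the means.

\begin{lemma}\label{lem:touch}
Let $\mu$ and $\tilde\mu$ be ancient solutions whose means satisfy $m\le\tilde m$ on $(-\infty,0]$ and $m(0)=\tilde m(0)$. Then $\mu(0)=\tilde\mu(0)$, and $m=\tilde m$ on $(-\infty,0]$.
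\end{lemma}

\begin{proof}
Fix $\eps>0$. We start particles $X$ and $\tilde X$ at a time $-T$ from the laws $\mu(-T)$ and $\tilde\mu(-T)$, guided by $m$ and $\tilde m$. By Lemma \ref{lem:rep} their laws at time $s$ are $\mu(s)$ and $\tilde\mu(s)$. We will couple them so that
\begin{equation}\label{eq:order}
\p\big(\tilde X(0)\ge X(0)-2\eps\big)\ge1-4\eps .
\end{equation}

\emph{Constants.} For an integer $1\le j\le T$, let $G_j$ be the event that $|X(-j)-m(-j)|\le K$, that $\tilde X(-j)\ge m(-j)-K$, and that the track of $\tilde X$ has at most $N$ sites within distance $K$ of $m(-j)$. By compactness, the inequality $m\le\tilde m$, and the bound $U$ on the expected number of sites in a unit interval, we can choose $K$ and $N$ such that $\p(G_j)\ge1-\eps$ for all $j$, all $T$ and every coupling. Let
\[
c_1=\sup_{s\le0}\,(m(s)-m(s-1)),\qquad p=e^{-w(-K-c_1)}\,\p\big(\mathrm{Poisson}(w(K))\ge N\big)>0 .
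\]
Choose an integer $J$ with $(1-p)^{J/2}\le\eps$, and a level $A<m(-J)-K$.

\emph{Coupling the tracks.} Let $\xi$ be the first site of $X$ above $A$, and let $\tilde\xi$ be the first site of $\tilde X$ above $A-\eps$. As $T\to\infty$, both starting points tend to $-\infty$ in probability. By (F2), $\xi-A$ and $\tilde\xi-A+\eps$ have the same limit law. So for a large $T\ge\max(J,1/\eps)$ we can couple the tracks up to these sites in such a way that the event
\[
H=\{\chi\in[-2\eps,0]\},\qquad\text{where }\chi:=\tilde\xi-\xi,
\]
has probability at least $1-\eps$. From these sites on, both tracks use the same fresh jump lengths. To each site $x\ge\xi$ of $X$ there then corresponds the site $x+\chi$ of $\tilde X$.

\emph{Coupling the motions.} Given the tracks, let the particles move independently, with one exception: on $H$, while they occupy corresponding sites, $\tilde X$ jumps whenever $X$ does. This is consistent with their rates, because $w(x+\chi-\tilde m(s))\ge w(x-m(s))$ on $H$. Call the pair \emph{ordered} when $X\ge\xi$ and $\tilde X\ge X+\chi$. On $H$, an ordered pair stays ordered.

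Let $j\le J$, and condition on the tracks and on the motion up to time $-j$. Suppose that $H\cap G_j$ occurs and the pair is not ordered at time $-j$. Since $X(-j)>A$, the point $X(-j)+\chi$ is a site of $\tilde X$, and it lies in $(\tilde X(-j),m(-j)+K]$. To reach it, $\tilde X$ needs at most $N$ jumps, each of rate at least $w(K)$. During $[-j,-j+1]$ the rate of $X$ is at most $w(-K-c_1)$. So the pair is ordered at time $-j+1$ with conditional probability at least $p$.

By Markov's inequality, the probability that fewer than $J/2$ of $G_1,\dots,G_J$ occur is at most $2\eps$. The probability that $H$ and at least $J/2$ of them occur, but the pair is not ordered at time $0$, is at most $(1-p)^{J/2}\le\eps$. This proves \eqref{eq:order}.

\emph{Conclusion.} The differences $Y_\eps=\tilde X(0)-X(0)$ have mean zero. They are uniformly integrable, because the two marginals do not depend on $\eps$. By \eqref{eq:order},
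\begin{equation}\label{eq:L1}
\E|Y_\eps|=2\,\E Y_\eps^-\to0\qquad\text{as }\eps\to0 .
\end{equation}
Hence $\mu(0)=\tilde\mu(0)$.

Suppose that $m(s)<\tilde m(s)$ for some $s<0$. Then the distribution function of $\mu(s)$ exceeds that of $\tilde\mu(s)$ somewhere. So there are $z_1<z_2<z_3$ with
\[
p_0:=\mu(s)([z_1,z_2])+\tilde\mu(s)([z_3,\infty))-1>0 .
\]
For all small $\eps$, the event $\{X(s)\in[z_1,z_2],\ \tilde X(s)\ge z_3\}$ has probability at least $p_0$. Given this event, $X$ makes no jump in $(s,0]$ with probability at least $p_1=\exp(-|s|\,w(z_1-m(0)))$. So $\p(Y_\eps\ge z_3-z_2)\ge p_0p_1$, which contradicts \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $\nu\in\cA$. Choose successive preimages of $\nu$ under $S_1$ in $\cA$, and join suitable translates of the solutions started from them. This gives a solution $(\mu(s))_{s\in\R}$ with $\mu(0)=\nu$ and $\bar\mu(s)\in\cA$ for all $s$. We call it a solution \emph{through} $\nu$. All its translates in space and time restrict to ancient solutions.

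Fix $\tau>0$. Let $d_+$ and $d_-$ be the maximum and minimum of $\Delta_\tau$ on $\cA$, and let $m_+$ and $m_-$ be the means of solutions through points where they are attained. Then
\[
m_+(s+\tau)-d_+\le m_+(s)\qquad\text{and}\qquad m_-(s)\le m_-(s+\tau)-d_-
\]
for all $s$, with equality at $s=0$. By Lemma \ref{lem:touch}, equality holds for all $s\le0$. Therefore $m_\pm(s)=d_\pm s/\tau+O(1)$ as $s\to-\infty$.

If $d_+>d_-$, then $m_+(s)-m_-(s)\to-\infty$ as $s\to-\infty$, so this difference attains its maximum over $(-\infty,0]$ at some $s_0$. After a translation in space and time, Lemma \ref{lem:touch} shows that the difference is constant on $(-\infty,s_0]$, a contradiction. Hence $\Delta_\tau$ is constant on $\cA$, for every $\tau>0$.

A solution through any point of $\cA$ has $m(0)=0$ and $m(-\tau)=-\Delta_\tau$. So solutions through any two points of $\cA$ have the same mean on $(-\infty,0]$. By Lemma \ref{lem:touch} the two points are equal.
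\end{proof}

\section{Necessity of the assumptions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Lemma \ref{lem:guide}, the bound $\p(O>z)\le q(z)$, and the ``only if'' part of Lemma \ref{lem:rep} do not use the second moment. Since $\E Z<\infty$, there is a $z_0>0$ with $q(z_0)\le1/2$. So for every $u\ge0$ the track from $0$ has a site in $(u,u+z_0]$ with probability at least $1/2$. Let $\omega(u)$ be its mean overshoot over $u$. Decomposing according to the last site not above $u$,
\[
\omega(u)\ge\frac12\sum_{1\le i\le u/z_0}\E(Z-iz_0)^+\to\infty\qquad\text{as }u\to\infty,
\]
because $\E Z^2=\infty$. For all large $j$ we can therefore choose integers $0\le k_j\le j/2$ with $k_j\to\infty$ and $\omega(j-k_j)\ge k_j+2$. Let $\xi_{N_j}$ be the first site above $j-k_j$, so that $\E\xi_{N_j}\ge j+2$. By monotone convergence there is a finite $\lambda_j$ such that
\[
\E\left[\xi_{N_j}\,\mathbf 1\{E_0+\dots+E_{N_j-1}\le2^{-j}\lambda_j\}\right]\ge j+1 .
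\]
The sequence $k_j$ takes each value finitely often. So there is a smooth, positive, non-increasing $w$ with $w(-k_j)\ge\lambda_j$ for all large $j$.

Suppose that for this $w$ there is a solution on $[0,\infty)$, with mean $m$. All holding times of $X^m$ are finite, so $m(t)=\E X^m(t)\to\infty$. Let $t_j$ be the first time at which $m=j$. After $t_j$, the rate at each site before $\xi_{N_j}$ is at least $\lambda_j$. So $X^m(t_j+2^{-j})\ge\xi_{N_j}$ on the event in the last display. As $X^m\ge0$, we get $m(t_j+2^{-j})\ge j+1$. Thus $t_{j+1}\le t_j+2^{-j}$, and $m$ is unbounded on a bounded interval, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Fix $n\ge2$. Suppose first that $w$ is constant. Then $\mu(t)$ is compound Poisson, and $\bar\mu(t)$ rescaled by $t^{-1/2}$ converges in $\cP_1$ to a non-degenerate Gaussian law. This law has positive distance from the closed set of measures with at most $n$ atoms. So $d_1(\bar\mu_n(t),\bar\mu(t))\to\infty$ as $t\to\infty$.

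Suppose now that $w$ is not constant and $Z\in d\Z$ almost surely. Then $(y_1,\dots,y_n)$ is a continuous-time Markov chain on the discrete set $(d/n)\Z^n$. The transition probabilities of such a chain converge as $t\to\infty$, and its laws are tight by Corollary \ref{cor:tight}(i). So the chain converges in law.

Let $f(y)$ be the distance from $y$ to $d\Z$. This function is $1$-Lipschitz, and $\av{f,\bar\mu_n(t)}$ converges in law as $t\to\infty$. On the other hand $\mu(t)$ is supported on $d\Z$, so $\av{f,\bar\mu(t)}=f(m(t))$, which takes both values $0$ and $d/2$ at arbitrarily large times. If we had $\sup_t\p(d_1(\bar\mu_n(t),\bar\mu(t))>d/5)\le1/3$, then the limit law would give mass at least $2/3$ to each of the disjoint closed intervals $[0,d/5]$ and $[3d/10,d/2]$. This is impossible. As $n$ was arbitrary, \eqref{eq:main} fails for $\eps=d/5$.
\end{proof}

\end{document}
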